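# Self-adjointness and mixed Sobolev regularity for no-pair Dirac–Coulomb Hamiltonians with arbitrarily many electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the no-pair Hamiltonian of a molecule in the Furry picture, i.e., the many-electron Dirac–Coulomb operator compressed to the positive spectral subspace of the one-electron operator. The electron repulsion has the same order as the kinetic energy and is not a small perturbation when there are many electrons. We prove that it nevertheless leaves the operator domain unchanged, under an explicit condition involving neither the number of electrons nor the number of nuclei. At the physical fine structure constant, the Hamiltonian of every molecule with nuclear charges $Z\le118$ is self-adjoint on $H^1$, and the bound $118$ is optimal. For all subcritical charges and every strength of the repulsion, we also show that eigenfunctions have mixed derivatives of an order depending only on the largest nuclear coupling. These are relativistic counterparts of theorems of Kato and Yserentant.

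## 1. Introduction

### 1.1. Statement of the problem and main results

For distinct points $R_1,\dots,R_K\in\mathbb R^3$ and couplings $\nu_1,\dots,\nu_K\in[0,1)$, let
$$
D:=\boldsymbol\alpha\cdot p+\beta-\sum_{k=1}^K\frac{\nu_k}{|x-R_k|}+B\qquad\text{in }L^2(\mathbb R^3;\mathbb C^4).
$$
Here $p=-i\nabla$, the matrices $\boldsymbol\alpha,\beta$ are the Dirac matrices, and $B$ is a bounded self-adjoint operator. Recall the inequalities of Hardy and Kato (see [Her77]),
$$
|x-y|^{-2}\le4p^2,\qquad |x-y|^{-1}\le\tfrac\pi2|p|,\qquad y\in\mathbb R^3. \tag{1.1}
$$
By the second one, $D$ maps $H^{1/2}$ to $H^{-1/2}$. It is self-adjoint on $\{f\in H^{1/2}:Df\in L^2\}$. This is the distinguished realization [Nen77, Kla80]; see also [MS10, Section 3.1].

Let $\Lambda:=\mathbf 1_{[0,\infty)}(D)$, $\mathfrak h:=\operatorname{ran}\Lambda$ and $h:=D|_{\mathfrak h}\ge0$. For $N\in\mathbb N$ and $\alpha\ge0$, the *no-pair Hamiltonian* in $\mathfrak H_N:=\bigwedge^N\mathfrak h$ is
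$$
F_\alpha:=\sum_{j=1}^Nh_j+\alpha\Lambda_NW\Lambda_N,\qquad W:=\sum_{i<j}W_{ij},\qquad W_{ij}:=\frac1{|x_i-x_j|}.
$$
A subscript $j$ indicates the electron on which an operator acts, and $\Lambda_N:=\Lambda^{\otimes N}$. Such operators are the standard starting point of relativistic electronic structure theory [Suc80]. Physically, $\alpha\approx1/137.036$ and $\nu_k=\alpha Z_k$.

The operator $F_\alpha$ is defined by its quadratic form, which is closed on $\operatorname{dom}F_0^{1/2}=\mathfrak H_N\cap H^{1/2}$. This definition does not identify the operator domain. Nor does it say whether the formal expression has other self-adjoint realizations. For nonrelativistic molecules, Kato [Kat51] settled both questions for all $N$, using that the Coulomb potential is infinitesimally small relative to the Laplacian. Here $W$ scales like $F_0$ and consists of about $N^2/2$ terms, so that argument covers only small $\alpha N$. Our first result removes the restriction on $N$.

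Throughout, we put
$$
\nu:=\max_k\nu_k,\qquad \Upsilon:=\sqrt{1-\nu^2},\qquad \langle\xi\rangle:=(1+|\xi|^2)^{1/2}.
$$
Constants $C$ may change from one occurrence to the next and depend only on $D$, unless a subscript or the statement says otherwise. Constants implicit in $\lesssim$ may depend on all fixed data, including $N$.

**Theorem 1.1.** *Let $0\le\alpha\le\Upsilon^3/16$. Then $\operatorname{dom}F_\alpha=\operatorname{dom}F_0$ for every $N\in\mathbb N$. Moreover, for $0\le t\le1$ the domains of $F_\alpha^t$ and $F_0^t$ agree, and*
$$
C^{-1}\|(F_0+N)^t\psi\|\le\|(F_\alpha+N)^t\psi\|\le CN^t\|(F_0+N)^t\psi\| \tag{1.2}
$$
*with $C$ independent of $N$, $\alpha$ and $t$.*

For the physical parameters we obtain the following.

**Corollary 1.2.** *Let $\alpha\le1/137$ and $\nu_k=\alpha Z_k$ with $0\le Z_k\le118$. Then, for all $N$, $K$ and all nuclear positions,*
$$
\operatorname{dom}F_\alpha=\mathfrak H_N\cap H^1(\mathbb R^{3N};\mathbb C^{4^N}).
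$$
*Moreover, $F_\alpha$ is essentially self-adjoint on the span of the Slater determinants with orbitals in $\Lambda C_c^\infty(\mathbb R^3;\mathbb C^4)$.*

Our second result concerns derivatives taken in all electron variables simultaneously. It requires no smallness of $\alpha$, and covers all $Z_k\le137$.

**Theorem 1.3.** *Let $\alpha\ge0$, let $B$ be a multiplication operator, and put $s:=\Upsilon/9$. If $F_\alpha\psi=E\psi$, then*
$$
\int_{\mathbb R^{3N}}\Big(\sum_{i=1}^N\langle\xi_i\rangle\Big)\prod_{j=1}^N\langle\xi_j\rangle^{2s}\,|\hat\psi(\xi)|^2\,d\xi<\infty. \tag{1.3}
$$
*There is $\Omega_0\ge1$, depending only on $D$, such that for $\Omega\ge\max\{\Omega_0,E\}$,*
$$
\Big\|F_0^{1/2}\prod_{j=1}^N\big(1+\Omega^{-2}h_j^2\big)^{s/2}\psi\Big\|^2\le2E\|\psi\|^2. \tag{1.4}
$$

As a consequence, sparse configuration interaction converges at a rate that does not deteriorate with $N$. Let $(\varphi_m)$ be an orthonormal eigenbasis of $\mathcal O:=(1+p^2+x^2)^{1/2}$ in $L^2(\mathbb R^3;\mathbb C^4)$, with eigenvalues $\omega_m$. Consider the determinants $\Lambda\varphi_{m_1}\wedge\dots\wedge\Lambda\varphi_{m_N}$ with $m_1<\dots<m_N$ and $\prod_j\omega_{m_j}\le L$. Let $n_L$ be their number, and let $E_L$ be the minimal energy of a unit vector in their span.

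**Corollary 1.4.** *Let $B=0$ and $\alpha\ge0$, and assume that $E:=\inf\sigma(F_\alpha)$ lies below the essential spectrum. Then $0\le E_L-E\lesssim n_L^{-\rho}$ for every $0<\rho<\Upsilon/27$ and all large $L$.*

### 1.2. Comments on Theorems 1.1 and 1.3

(1) The bound $118$ in Corollary 1.2 is optimal. For $K=1$, $R_1=0$, $B=0$ and $0<\nu<1$, the ground state $\phi$ of $h$ satisfies $|\phi(x)|=C|x|^{\Upsilon-1}e^{-\nu|x|}$ [Tha92, Section 7.4]. By the fractional Hardy inequality, $\phi\notin H^{1/2+\Upsilon}$. For the physical $\alpha$ and $119\le Z\le137$ we have $\Upsilon<1/2$. A Slater determinant of orthonormal elements of $\operatorname{dom}h$, one of which is $\phi$, is then not in $H^1$. It does lie in $\operatorname{dom}F_\alpha$, by Step 1 of the proof of Theorem 1.1.

The same function shows that (1.3) can fail for $s=\Upsilon$. Thus the exponent in Theorem 1.3 is optimal up to the factor $9$. We do not claim that the condition on $\alpha$ in Theorem 1.1 is necessary. At the physical $\alpha$ it holds for $Z_k\le119$. We leave open whether $\operatorname{dom}F_\alpha=\operatorname{dom}F_0$ for all $N$ when $120\le\max_kZ_k\le137$.

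(2) For one electron and one nucleus, self-adjointness on $H^1$ for $\nu<\sqrt3/2$ is classical [Tha92, Chapter 4]. For many electrons, Huber and Stockmeyer [HS07] defined $F_\alpha$ by its form. The closest earlier work is that of Matte and Stockmeyer [MS10]. They showed that the no-pair Hamiltonian is well defined on $\Lambda_N(C_c^\infty)^{\otimes N}$ for all $\nu<1$. For its Friedrichs extension they proved an HVZ theorem, the existence of bound states, and their exponential decay. Corollary 1.2 shows that there is no other self-adjoint extension when $Z_k\le118$. It also covers their intermediate pictures with Coulomb nuclei and bounded vector potentials, since these differ from some $F_\alpha$ by a bounded operator.

For comparison, the Kato–Rellich theorem with the best one-electron constant known to us [MM17] requires $\alpha(N-1)<C_\nu$, with $C_\nu\le1$ as in (2.1). At the physical $\alpha$, this excludes neutral atoms beyond roughly $Z=64$ and every molecule with more than $138$ electrons. To our knowledge, essential self-adjointness of $F_\alpha$ was not known outside this perturbative regime.

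(3) Fournais and Sørensen [FS08] point out the difficulty of identifying operator domains in relativistic many-electron models. For the scalar kinetic energy $\sqrt{p^2+1}$, the repulsion can be handled by the Davies–Faris theorem [RS, Theorem X.31], as they do. That argument rests on a positivity preserving semigroup, which is not available on $\mathfrak h$. Self-adjointness of the many-body Dirac operator *without* projections is a different problem [Der12, DO19], which we do not address.

(4) Yserentant [Yse04, Yse10] discovered the mixed regularity of nonrelativistic wave functions and its consequences for sparse approximation. See [KY12, Men23, MY26] for refinements. These works use that the potential is of lower order than the kinetic energy. We know of no earlier result of this kind for a relativistic Coulomb Hamiltonian. Note that only the exponent in Corollary 1.4, and not the constant, is independent of $N$.

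### 1.3. Layout of the proofs of Theorems 1.1 and 1.3

In both proofs we pair $F_\alpha\psi$ with $m(h_1,\dots,h_N)\psi$ for a suitable function $m$. Such multipliers commute with $F_0$ and with the projections, so only the repulsion has to be estimated. We take a sum for Theorem 1.1 and a product for Theorem 1.3.

We repeatedly use the Heinz inequality [Kat61]. Let $X,Y\ge0$ be self-adjoint and let $T$ be a contraction with $T\operatorname{dom}X\subset\operatorname{dom}Y$ and $\|YTf\|\le\|Xf\|$. Then the same holds for $X^t,Y^t$ in place of $X,Y$ when $0\le t\le1$.

#### 1.3.1. Comparison of one-electron Sobolev norms

Put $A_\Omega:=(D^2+\Omega^2)^{1/2}$ and $c:=\frac38\Upsilon^2$. The following result lets us replace powers of $h$ by powers of $|p|$. We derive it from the one-center results of Morozov and Müller [MM17] and of Frank, Merz and Siedentop [FMS21].

**Theorem 1.5.** *There is $\Omega_0\ge1$, depending only on $D$, such that:*

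(a) *$A_\Omega\ge c(|p|+1)$ as quadratic forms, for all $\Omega\ge\Omega_0$.*

(b) *$\|h^{1/2}\Lambda f\|^2\le2\||p|^{1/2}f\|^2+\Omega_0\|f\|^2$ for all $f\in H^{1/2}$.*

(c) *$\operatorname{dom}|D|^t=H^t$, with equivalent norms, if $0\le t\le1$ and $t<\frac12+\Upsilon$.*

#### 1.3.2. Two-particle Hardy inequalities

Estimating each $W_{ij}$ by a single $|p_i|$ loses a factor $N$ upon summation. We therefore estimate by products, for which $\sum_{i\ne j}h_ih_j\le F_0^2$ holds without loss.

**Theorem 1.6.** *Let $\psi\in L^2(\mathbb R^6)$, with values in a Hilbert space, satisfy $\langle p_1\rangle^{1/2}\langle p_2\rangle^{1/2}\psi\in L^2$. Then*
$$
\|W_{12}\psi\|\le2\,\big\||p_1|^{1/2}|p_2|^{1/2}\psi\big\|, \tag{1.5}
$$
$$
\big\||p_2|^{-1/2}W_{12}\psi\big\|\le\tfrac\pi2\big\||p_2|^{1/2}\psi\big\|, \tag{1.6}
$$
$$
\big\||p_1|^{1/2}|p_2|^{-1/2}W_{12}\psi\big\|\le\sqrt{2\pi}\,\big\||p_1|^{1/2}|p_2|^{1/2}\psi\big\|. \tag{1.7}
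$$

The first two bounds follow quickly from (1.1). The main one is (1.7), in which the second electron supplies the entire derivative lost to the potential.

#### 1.3.3. Accretivity of the repulsion

For Theorem 1.3 we show that the repulsion keeps its sign when it is paired with a product multiplier.

**Theorem 1.7.** *Let $B$ be a multiplication operator, $A=A_\Omega$ with $\Omega\ge\Omega_0$, and $0\le r\le\Upsilon/9$. Then*
$$
\operatorname{Re}\big\langle(A_1A_2)^{2r}\psi,W_{12}\psi\big\rangle\ge0\qquad\text{for all }\psi\in\operatorname{dom}(A_1A_2)^{1/2}.
$$

This is a two-particle relative of Lieb's inequality $|x|p^2+p^2|x|\ge0$ [Lie84], with a Coulomb–Dirac operator in place of the Laplacian.

### 1.4. Proofs of Theorems 1.1 and 1.3 and their corollaries

Let $\mathcal D:=\bigcup_{L>0}\operatorname{ran}\mathbf 1_{[0,L]}(F_0)$. This space is an operator core of $F_0$ and a form core of every $F_\alpha$. In estimates for individual pairs we regard $\mathfrak H_N$ as a subspace of the full tensor product.

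**Proof of Theorem 1.1.** Put $g:=h+\Omega_0$ and $G:=\sum_jg_j=F_0+N\Omega_0$. Since $g\ge A_{\Omega_0}$ on $\mathfrak h$, Theorem 1.5 gives
$$
\big\||p|^{1/2}g^{-1/2}\Lambda\big\|^2\le c^{-1},\qquad\big\|g^{1/2}\Lambda(|p|+\Omega_0)^{-1/2}\big\|^2\le2. \tag{1.8}
$$

*Step 1.* By (1.5), (1.8) and the Cauchy–Schwarz inequality,
$$
\|W\psi\|\le2c^{-1}\sum_{i<j}\|g_i^{1/2}g_j^{1/2}\psi\|\le c^{-1}N\|G\psi\|,\qquad\psi\in\operatorname{dom}F_0. \tag{1.9}
$$
Hence, for every $a\ge0$, the operator $S_a:=F_0+a\Lambda_NW$ is symmetric and nonnegative on $\operatorname{dom}F_0$, and $S_a\subset F_a$.

*Step 2.* Let $\psi\in\mathcal D$ and abbreviate $u:=\|g_1^{1/2}g_2^{1/2}\psi\|$ and $v:=\|g_2^{1/2}\psi\|$. We apply the second bound in (1.8) to the first electron and the adjoint of the first bound to the second electron. Together with (1.6), (1.7) and again (1.8), this gives
$$
\begin{aligned}
|\langle g_1\psi,W_{12}\psi\rangle|
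&\le u\,(2/c)^{1/2}\,\big\|(|p_1|+\Omega_0)^{1/2}|p_2|^{-1/2}W_{12}\psi\big\|\\
&\le u\,\Big(4\pi c^{-3}u^2+\tfrac{\pi^2}2\Omega_0c^{-2}v^2\Big)^{1/2}
\le\kappa u^2+Cv^2,
\end{aligned}
$$
where $\kappa:=2\sqrt\pi\,c^{-3/2}$.

If $l\notin\{i,j\}$, then $g_l$ commutes with $W_{ij}$, so $\langle g_l\psi,W_{ij}\psi\rangle\ge0$. Dropping these terms, we find
$$
\operatorname{Re}\langle G\psi,W\psi\rangle\ge-\sum_{i\ne j}\big\langle\psi,(\kappa g_ig_j+Cg_j)\psi\big\rangle\ge-\kappa\|G\psi\|^2-CN\|G\psi\|\|\psi\|.
$$
The hypothesis on $\alpha$ says that $\alpha\kappa\le\theta:=\sqrt{8\pi/27}<1$. Thus, for $0\le a\le\alpha$,
$$
\operatorname{Re}\langle G\psi,S_a\psi\rangle\ge(1-\theta)\|G\psi\|^2-CN\|G\psi\|\|\psi\|.
$$
Since $S_a\ge0$, we conclude that
$$
\|G\psi\|\le C\big(\|S_a\psi\|+N\|\psi\|\big)\le C\|(S_a+N)\psi\|,\qquad0\le a\le\alpha. \tag{1.10}
$$
By (1.9), this extends to all $\psi\in\operatorname{dom}F_0$.

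*Step 3.* We finish with a continuity argument familiar from the perturbation theory of accretive operators; cf. [Oka82]. By (1.9) and (1.10), we have $\|\Lambda_NW\psi\|\le C_N\|(S_a+N)\psi\|$ uniformly in $a\in[0,\alpha]$. If $S_a$ is self-adjoint, the Kato–Rellich theorem shows that $S_{a'}$ is self-adjoint for $|a'-a|<1/C_N$. Starting from $S_0=F_0$, we reach $\alpha$ in finitely many steps. Hence $S_\alpha=F_\alpha$.

For $t=1$, the bounds (1.2) follow from (1.9) and (1.10). The Heinz inequality gives the remaining $t$. ∎

**Proof of Corollary 1.2.** We have $\nu\le118/137<\sqrt3/2$, so $\Upsilon>1/2$ and $\Upsilon^3/16>1/128>\alpha$. By Theorem 1.5(c), $\operatorname{dom}h=\mathfrak h\cap H^1$. The $h_j$ are nonnegative and commute, so $\operatorname{dom}F_0=\mathfrak H_N\cap H^1$.

Moreover, $C_c^\infty$ is a core of $D$, so $\Lambda C_c^\infty$ is a core of $h$. Its Slater determinants span a core of $F_0$ [RS, Theorem VIII.33]. By Theorem 1.1, the operators $F_\alpha$ and $F_0$ have the same domain and the same cores. ∎

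The next proof uses Yserentant's device of solving the equation in a mixed space and then invoking uniqueness [Yse04]. Theorem 1.7 replaces the smallness of the potential at high frequencies.

**Proof of Theorem 1.3.** Fix $\Omega\ge\max\{\Omega_0,E\}$ and write $A=A_\Omega$. For $r\ge0$, let
$$
M_r:=\prod_{j=1}^N(A_j/\Omega)^r,\qquad\|\phi\|_{X_r}:=\|(F_0+1)^{1/2}M_r\phi\|.
$$
Let $X_r\subset\mathfrak H_N$ be the Hilbert space with this norm. It contains $\mathcal D$ as a dense subspace.

*Step 1.* For $0\le r\le s$ and $\phi,u\in\mathcal D$, put $b_r(\phi,u):=\langle M_r^2\phi,(F_\alpha+1)u\rangle$. The factors $A_l$ with $l\notin\{i,j\}$ commute with $W_{ij}$. Hence Theorem 1.7 gives
$$
\operatorname{Re}b_r(\phi,\phi)\ge\|\phi\|_{X_r}^2. \tag{1.11}
$$
By (1.5) and Theorem 1.5(a), $\|W_{12}f\|\lesssim\|(A_1A_2)^{1/2}f\|$. Split $W_{12}=W_{12}^{1/2-2r}W_{12}^{1/2+2r}$ and apply the Heinz inequality to each factor. This yields
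$$
|\langle M_r^2\phi,W_{12}u\rangle|\lesssim\|(A_1A_2)^{1/4}M_r\phi\|\,\|(A_1A_2)^{1/4}M_ru\|.
$$
Since $(A_1A_2)^{1/2}\le h_1+h_2+\Omega$ on $\mathfrak h\otimes\mathfrak h$, the form $b_r$ extends to a bounded coercive form on $X_r$.

*Step 2.* Suppose that $\psi\in\operatorname{dom}M_r$ for some $r\in[0,s]$. By the Lax–Milgram lemma, there is $u\in X_r$ with
$$
b_r(\phi,u)=(E+1)\langle M_r\phi,M_r\psi\rangle\qquad\text{for all }\phi\in X_r. \tag{1.12}
$$
Since $M_r^2\mathcal D=\mathcal D$, it follows that $\langle(F_\alpha+1)\phi,u-\psi\rangle=0$ for all $\phi\in\mathcal D$. The vector $u-\psi$ lies in the form domain and $\mathcal D$ is a form core, so $u=\psi$.

Thus $\psi\in X_r$. Because $M_{1/(2N)}\le(F_0+1)^{1/2}$, we have $X_r\subset\operatorname{dom}M_{r+1/(2N)}$. Starting at $r=0$ and iterating finitely often, we obtain $\psi\in X_s$. Theorem 1.5(c), with $t=s+\frac12$ for one electron and $t=s$ for the others, now gives (1.3).

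*Step 3.* Taking $\phi=u=\psi$ in (1.12) and using (1.11), we get $\|F_0^{1/2}M_s\psi\|^2\le E\|M_s\psi\|^2$. Also $M_s^2\le\exp(sF_0^2/\Omega^2)$. By the joint spectral theorem,
$$
\|F_0^{1/2}M_s\psi\|^2\le2E\|M_s\psi\|^2-\|F_0^{1/2}M_s\psi\|^2\le\|\psi\|^2\sup_{0\le x\le2E}(2E-x)e^{sx^2/\Omega^2}.
$$
The last function is decreasing on $[0,2E]$, because $2sx(2E-x)\le2sE^2<\Omega^2$. This proves (1.4). ∎

**Proof of Corollary 1.4.** Let $\psi$ be a normalized ground state. By the HVZ and exponential localization theorems in [MS10, Section 2], eigenfunctions below the essential spectrum satisfy $e^{b|x|}\psi\in L^2(\mathbb R^{3N})$ for some $b>0$.

Fix $0<r<s$ and an index $i$, and put $t_j:=r+\frac12\delta_{ij}$. For $S\subset\{1,\dots,N\}$, the operators $X=\prod_{j\in S}\langle x_j\rangle^{t_j}$ and $Y=\prod_{j\notin S}\langle p_j\rangle^{t_j}$ commute. For $q>1$ close to $1$, with dual exponent $q'$, Hölder's inequality and (1.3) give
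$$
\|XY\psi\|\le\|X^{q'}\psi\|^{1/q'}\|Y^q\psi\|^{1/q}<\infty.
$$
The standard bound $\mathcal O^{2t}\lesssim\langle p\rangle^{2t}+\langle x\rangle^{2t}$ then shows that $(\sum_i\mathcal O_i)^{1/2}\prod_j\mathcal O_j^r\psi\in L^2$.

Let $\psi_L:=\Lambda_N\mathbf 1_{[0,L]}(\prod_j\mathcal O_j)\psi$, which lies in the span defining $E_L$. By Theorem 1.5(c), $\Lambda_N$ is bounded on $H^{1/2}$. Hence $\|\psi-\psi_L\|_{H^{1/2}}\lesssim L^{-r}$. The form of $F_\alpha-E$ takes the same value at $\psi_L$ and at $\psi-\psi_L$, so $E_L-E\lesssim L^{-2r}$.

Finally, $n_L\le L^\gamma(\operatorname{tr}\mathcal O^{-\gamma})^N\lesssim L^\gamma$ for every $\gamma>6$. Choosing $r$ close to $s$ and $\gamma$ close to $6$ gives the claim. ∎

### Organization

Section 2 recalls the one-center estimates and proves Theorem 1.5 by localization. Section 3 proves Theorem 1.6 by a weighted Schur test in momentum space. Section 4 contains an abstract bound for double commutators, from which we deduce Theorem 1.7 in Section 5.

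## 2. Estimates involving the one-electron operator

### 2.1. One nucleus

For $0\le\mu<1$, let $D^\mu$ be the distinguished realization of $\boldsymbol\alpha\cdot p-\mu/|x|$, and put $v:=1-\mu^2$.

**Theorem 2.1.** (a) [MM17, Theorem 1.1] *We have $|D^\mu|\ge C_\mu|p|$, where*
$$
C_\mu=\Big(1-\frac{\pi\sqrt v}2\cot\frac{\pi\sqrt v}2\Big)\,\frac{\sqrt{9+4\mu^2}-4\mu}{3\big(1-2\sqrt v\cot(\pi\sqrt v/2)\big)}, \tag{2.1}
$$
*extended by continuity to $\mu=\sqrt3/2$.*

(b) [FMS21, Corollary 1.8] *If $0\le t\le1$ and $t<\frac12+\sqrt v$, then $\||D^\mu|^tf\|$ and $\||p|^tf\|$ are equivalent norms on $C_c^\infty(\mathbb R^3;\mathbb C^4)$.*

Part (b) implies that
$$
\operatorname{dom}|D^\mu|^t=H^t\qquad\text{for the same range of }t. \tag{2.2}
$$
Indeed, by (b), the closure of $C_c^\infty$ in the graph norm of $|D^\mu|^t$ is $H^t$. It therefore suffices that $H^t$ contain an operator core of $D^\mu$. For $\mu\le\sqrt3/2$, the space $C_c^\infty$ is such a core. For larger $\mu$, a core is obtained by adding four functions of the form $|x|^{\sqrt v-1}e^{-|x|}\Phi(x/|x|)$ with $\Phi$ smooth; see [MM17]. These functions belong to $H^t$.

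**Lemma 2.2.** *For $0\le\mu<1$ we have $C_\mu\ge0.38\,(1-\mu^2)$.*

*Proof.* The first factor in (2.1) equals
$$
m(v):=\sum_{n\ge1}\frac{2v}{4n^2-v},
$$
and $m(1/4)=1-\pi/4$. Put $\Sigma:=\sqrt{9+4\mu^2}+4\mu\le\sqrt{13}+4$. The numerator of the second factor in (2.1) is $12(v-\frac14)/\Sigma$. Its denominator is $\frac{12}\pi(m(v)-m(\frac14))$. Moreover,
$$
0<\frac{m(v)-m(1/4)}{v-1/4}=\sum_{n\ge1}\frac{8n^2}{(4n^2-v)(4n^2-\frac14)}\le\frac{16}{15}\,\frac{m(v)}v.
$$
Hence $C_\mu\ge15\pi v/(16\Sigma)\ge0.38\,v$. ∎

### 2.2. Several nuclei

**Proof of Theorem 1.5.** Choose smooth real functions $\chi_0,\dots,\chi_K$ with $\sum_k\chi_k^2=1$, such that for $k\ge1$ the function $\chi_k$ has compact support and equals $1$ near $R_k$. The map $Jf:=(\chi_kf)_{k=0}^K$ is an isometry.

Let $\mathbf D$ be the direct sum of $\boldsymbol\alpha\cdot p$ and the operators $D^{\nu_k}$ translated to $R_k$. Each $\chi_k$ vanishes near all $R_l$ with $l\ne k$. By the description of the domains, $J\operatorname{dom}D\subset\operatorname{dom}\mathbf D$ and
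$$
\|\mathbf DJf-JDf\|\le C\|f\|. \tag{2.3}
$$
Thus $\|\mathbf DJf\|\le(1+C/\Omega)\|A_\Omega f\|$. The Heinz inequality gives
$$
\||\mathbf D|^tJf\|\le(1+C/\Omega)^t\|A_\Omega^tf\|,\qquad0\le t\le1. \tag{2.4}
$$

(c) By (1.1), $H^1\subset\operatorname{dom}D$, and so $H^t\subset\operatorname{dom}|D|^t$. Conversely, let $f\in\operatorname{dom}|D|^t$. By (2.4) and (2.2), each $\chi_kf$ is in $H^t$, and hence so is $f=\sum_k\chi_k^2f$. The norms are equivalent by the closed graph theorem.

(a) The commutators $[|p|,\chi_k]$ are bounded. This follows in Fourier space from $||\xi|-|\eta||\le|\xi-\eta|$, since $\chi_k$ is a constant plus a test function. Therefore $\||p|^{1/2}f\|^2\le\||p|^{1/2}Jf\|^2+C\|f\|^2$. By Theorem 2.1(a), Lemma 2.2 and (2.4),
$$
0.38\,\Upsilon^2\big(\||p|^{1/2}f\|^2+\|f\|^2\big)\le\||\mathbf D|^{1/2}Jf\|^2+C\|f\|^2\le(1+C/\Omega)\|A_\Omega^{1/2}f\|^2.
$$
Since $0.38>3/8$, the claim follows for large $\Omega$.

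(b) For $f\in H^1$, the bounds (2.3) and (1.1) give $\|Df\|\le(1+2\nu)\||p|f\|+C\|f\|$. Since $1+2\nu<3$, the right side is at most $\|(3|p|+C')f\|$ for some $C'$. The Heinz inequality yields $|D|\le3|p|+C'$.

The nuclear potential is nonpositive, so $\langle f,Df\rangle\le\langle f,(|p|+C)f\rangle$. We add these two bounds and use $2\Lambda D=|D|+D$. This proves (b) on $H^1$, after enlarging $\Omega_0$, and on $H^{1/2}$ by density. ∎

## 3. Proof of the two-particle Hardy inequalities (Theorem 1.6)

In momentum space, multiplication by $|x|^{-1}$ becomes the Riesz potential
$$
If(\xi):=\frac1{2\pi^2}\int_{\mathbb R^3}\frac{f(\eta)}{|\xi-\eta|^2}\,d\eta.
$$
The following lemma supplies the weights for the Schur test.

**Lemma 3.1.** *Let $P\in\mathbb R^3$, $a(\xi):=|\xi-P|$ and $b(\xi):=|\xi|$. Then, almost everywhere,*
$$
I[b^{-3/2}]=2b^{-1/2},\qquad I[a^{-1}b^{-3/2}]\le\pi\,a^{-1}b^{-1/2}.
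$$

*Proof.* The identity is the Riesz composition formula, which gives $\int|e-\eta|^{-2}|\eta|^{-3/2}d\eta=4\pi^2$ for $|e|=1$.

For the inequality, let $Q_t$ be the Poisson semigroup, with kernel $\pi^{-2}t(t^2+|\xi|^2)^{-2}$. Then $I=\int_0^\infty Q_t\,dt$. Taking Fourier transforms, one finds
$$
Q_t[a^{-2}]=\frac1{a^2+t^2}\le a^{-2},\qquad Q_t[b^{-1}]=\frac2{\pi b}\arctan\frac bt.
$$
Let $u:=a^{-1}b^{-1/2}=(a^{-2}b^{-1})^{1/2}$. By the Cauchy–Schwarz inequality, $Q_tu\le u\,\big(\frac2\pi\arctan\frac bt\big)^{1/2}$. Consequently,
$$
f_t:=\frac{u-Q_tu}t\ge0,\qquad\liminf_{t\to0}f_t\ge\frac u{\pi b}.
$$
For every $T>0$, the semigroup property gives
$$
\int_0^TQ_\tau f_t\,d\tau=\frac1t\int_0^tQ_\tau u\,d\tau-\frac1t\int_T^{T+t}Q_\tau u\,d\tau\le u.
$$
Hence $If_t\le u$, and Fatou's lemma yields $I[u/(\pi b)]\le u$. ∎

**Proof of Theorem 1.6.** It suffices to treat Schwartz functions. The general case then follows by approximation, using (1.5) for the convergence of $W_{12}\psi$ and Fatou's lemma in momentum space.

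Let $\epsilon>0$. By Hardy's inequality, the operator $W_{12}(|p_1|+\epsilon)^{-\zeta}(|p_2|+\epsilon)^{\zeta-1}$ has norm at most $2$ when $\operatorname{Re}\zeta\in\{0,1\}$. By the three lines theorem, the same holds at $\zeta=1/2$. Letting $\epsilon\to0$ gives (1.5).

Kato's inequality in $x_2$ says that $\|W_{12}^{1/2}|p_2|^{-1/2}\|^2\le\pi/2$. This gives (1.6).

To prove (1.7), fix the total momentum $P$ and put $f(\xi):=\hat\psi(P-\xi,\xi)$. Then $\widehat{W_{12}\psi}(P-\xi,\xi)=If(\xi)$, while $|p_1|$ and $|p_2|$ act as multiplication by $a$ and $b$. By the Cauchy–Schwarz inequality and Lemma 3.1,
$$
|If|^2\le I[a^{-1}b^{-3/2}]\;I[ab^{3/2}|f|^2]\le\pi a^{-1}b^{-1/2}\,I[ab^{3/2}|f|^2].
$$
The kernel of $I$ is symmetric, so
$$
\int\frac ab|If|^2\,d\xi\le\pi\int I[b^{-3/2}]\,ab^{3/2}|f|^2\,d\xi=2\pi\int ab\,|f|^2\,d\xi.
$$
Integrating over $P$ proves (1.7). ∎

## 4. Bounds for double commutators

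The next estimate holds in any Hilbert space. Its proof uses the Fourier representation of Schur multipliers from the theory of double operator integrals; see [BS03]. We need the explicit constant, which vanishes to second order at $z=0$.

**Proposition 4.1.** *Let $D$ be self-adjoint and $A=(D^2+\Omega^2)^{1/2}$ with $\Omega>0$. Let $w$ be bounded and self-adjoint, with $w\operatorname{dom}D\subset\operatorname{dom}D$ and $\|[D,w]\|\le1$. Then, for $0\le z<1/2$,*
$$
\tfrac12\big(A^{-2z}w+wA^{-2z}\big)\ge A^{-z}\big(w-z\tan(\pi z)A^{-1}\big)A^{-z}. \tag{4.1}
$$

We first estimate the relevant multiplier.

**Lemma 4.2.** *For $0\le z<1/2$, let*
$$
\phi(\tau):=\frac{(\cosh z\tau-1)\,e^{\tau/2}}{2\sinh\tau},\qquad k(t):=\frac1{2\pi}\int_{\mathbb R}\phi(\tau)e^{-it\tau}\,d\tau.
$$
*Then $\|k\|_{L^1}\le\frac z2\tan(\pi z)$.*

*Proof.* Put $b_n:=n+\frac12$ for $n\ge0$. Expanding $1/\sinh\tau$ in a geometric series gives
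$$
\phi(\tau)=(\cosh z\tau-1)\Big(\mathbf 1_{\tau>0}\sum_{n\text{ even}}e^{-b_n|\tau|}-\mathbf 1_{\tau<0}\sum_{n\text{ odd}}e^{-b_n|\tau|}\Big),
$$
with convergence in $L^1$. For $\zeta=b_n\pm it$,
$$
\Big|\int_0^\infty(\cosh z\tau-1)e^{-\zeta\tau}\,d\tau\Big|=\frac{z^2}{|\zeta||\zeta-z||\zeta+z|}\le\frac{z^2}{(b_n^2-z^2+t^2)^{3/2}}.
$$
Here we used $|\zeta-z||\zeta+z|\ge b_n^2-z^2+t^2$, which is the Cauchy–Schwarz inequality in $\mathbb R^2$. Integrating in $t$ and summing in $n$, we obtain
$$
\|k\|_{L^1}\le\frac{z^2}\pi\sum_{n\ge0}\frac1{b_n^2-z^2}=\frac z2\tan(\pi z).\qquad∎
$$

**Proof of Proposition 4.1.** We may compress all operators to $\operatorname{ran}\mathbf 1_{[-L,L]}(D)$ and let $L\to\infty$ at the end. Thus we assume that $D$ is bounded.

Let $\delta X:=[\log A,X]$, acting on bounded operators, so that $e^{\zeta\delta}X=A^\zeta XA^{-\zeta}$. For real $t$ the maps $e^{it\delta}$ are isometries, so $\delta$ has real spectrum. Put
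$$
\Gamma:=[D,w],\qquad U:=DA^{-1},\qquad Y:=A^{1/2}wA^{1/2}.
$$
Then $\|\Gamma\|\le1$, $\|U\|\le1$ and $[A^2,w]=D\Gamma+\Gamma D$. Therefore
$$
2\sinh(\delta)Y=A^{-1/2}[A^2,w]A^{-1/2}=e^{\delta/2}(U\Gamma)+e^{-\delta/2}(\Gamma U).
$$
The odd function $(\cosh z\tau-1)/(2\sinh\tau)$ is holomorphic near $\mathbb R$. Applying it to $\delta$ by the holomorphic functional calculus, we get
$$
(\cosh(z\delta)-1)Y=\phi(\delta)(U\Gamma)-\phi(-\delta)(\Gamma U). \tag{4.2}
$$

The function $\phi$ is holomorphic and decays exponentially in the strip $|\operatorname{Im}\tau|\le1$. Hence $k(t)=O(e^{-|t|})$, and the integral $\phi(\tau)=\int k(t)e^{it\tau}dt$ converges uniformly near $\mathbb R$. It follows that $\phi(\pm\delta)=\int k(t)e^{\pm it\delta}dt$, and these maps have norm at most $\|k\|_{L^1}$.

By Lemma 4.2, the left side of (4.2) has norm at most $z\tan(\pi z)$. It equals the self-adjoint operator
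$$
A^{1/2}\Big(\tfrac12\big(A^zwA^{-z}+A^{-z}wA^z\big)-w\Big)A^{1/2},
$$
which is therefore bounded below by $-z\tan(\pi z)$. Multiplying by $A^{-z-1/2}$ from both sides gives (4.1). ∎

## 5. Proof of the accretivity of the repulsion (Theorem 1.7)

Let $z:=2r\le2\Upsilon/9$. For $0<\epsilon\le1$, put
$$
w:=\max\big\{\epsilon,\min\{|x_1-x_2|,\epsilon^{-1}\}\big\}.
$$
Let $\mathcal C$ be the set of bounded self-adjoint operators $T$ with $Tw+wT\ge0$. It is a closed convex cone containing the identity. If $T\in\mathcal C$ is invertible, then $T^{-1}\in\mathcal C$, as one sees by multiplying by $T^{-1}$ from both sides.

*Step 1.* We show that $A_1^{-2z}$ and $A_2^{-2z}$ belong to $\mathcal C$. For fixed $x_2$, the function $w$ is bounded and $1$-Lipschitz in $x_1$, so it is a bounded multiplier on $H^{\pm1/2}$. Since $B$ is a multiplication operator,
$$
D_1w-wD_1=-i\boldsymbol\alpha\cdot\nabla_1w
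$$
as maps from $H^{1/2}$ to $H^{-1/2}$. Thus $w$ preserves $\operatorname{dom}D_1$ and $\|[D_1,w]\|\le1$.

By (1.1) and Theorem 1.5(a),
$$
w^{-1}\le W_{12}+1\le\tfrac\pi2(|p_1|+1)\le\tfrac\pi{2c}A_1.
$$
Taking inverses gives $w\ge\frac3{4\pi}\Upsilon^2A_1^{-1}$. On the other hand, by convexity of the tangent,
$$
z\tan(\pi z)\le\tfrac29\Upsilon^2\tan\tfrac{2\pi}9<\tfrac29\Upsilon^2<\tfrac3{4\pi}\Upsilon^2.
$$
The right side of (4.1) is therefore nonnegative, and $A_1^{-2z}\in\mathcal C$. The same argument applies to the second electron.

*Step 2.* For $\eta>0$, the operators $T_j:=A_j^{-2z}+\eta$ are commuting invertible elements of $\mathcal C$. Their geometric mean is given by the norm convergent integral
$$
(T_1T_2)^{1/2}=\frac2\pi\int_0^\infty\big(T_1^{-1}+t^2T_2^{-1}\big)^{-1}\,dt.
$$
The integrand lies in $\mathcal C$, and hence so does the integral. Letting $\eta\to0$, we find $T:=(A_1A_2)^{-z}\in\mathcal C$.

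Multiplying $Tw+wT\ge0$ by $w^{-1}$ from both sides gives $w^{-1}T+Tw^{-1}\ge0$. Let $\psi\in\operatorname{dom}(A_1A_2)^{1/2}$ and evaluate this inequality at $(A_1A_2)^z\psi$. We obtain
$$
\operatorname{Re}\big\langle(A_1A_2)^{2r}\psi,w^{-1}\psi\big\rangle\ge0.
$$
By (1.5) and Theorem 1.5(a), $W_{12}\psi\in L^2$. Since $w^{-1}\le W_{12}+1$, dominated convergence gives $w^{-1}\psi\to W_{12}\psi$ in $L^2$ as $\epsilon\to0$. This proves Theorem 1.7. ∎

## References

[BS03] M. Sh. Birman and M. Solomyak. Double operator integrals in a Hilbert space. *Integral Equations Operator Theory* 47:131–168, 2003.

[Der12] J. Dereziński. Open problems about many-body Dirac operators. *IAMP News Bulletin*, January 2012.

[DO19] D.-A. Deckert and M. Oelker. Distinguished self-adjoint extension of the two-body Dirac operator with Coulomb interaction. *Ann. Henri Poincaré* 20, 2019. arXiv:1805.09634.

[FMS21] R. L. Frank, K. Merz, and H. Siedentop. Equivalence of Sobolev norms involving generalized Hardy operators. *Int. Math. Res. Not.* 2021(3):2284–2303, 2021.

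[FS08] S. Fournais and T. Østergaard Sørensen. The electron densities of pseudorelativistic eigenfunctions are smooth away from the nuclei. arXiv:0811.4537, 2008.

[Her77] I. W. Herbst. Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$. *Comm. Math. Phys.* 53:285–294, 1977.

[HS07] M. Huber and E. Stockmeyer. Perturbative implementation of the Furry picture. *Lett. Math. Phys.* 79:99–108, 2007.

[Kat51] T. Kato. Fundamental properties of Hamiltonian operators of Schrödinger type. *Trans. Amer. Math. Soc.* 70:195–211, 1951.

[Kat61] T. Kato. A generalization of the Heinz inequality. *Proc. Japan Acad.* 37:305–308, 1961.

[Kla80] M. Klaus. Dirac operators with several Coulomb singularities. *Helv. Phys. Acta* 53:463–482, 1980.

[KY12] H.-C. Kreusler and H. Yserentant. The mixed regularity of electronic wave functions in fractional order and weighted Sobolev spaces. *Numer. Math.* 121:781–802, 2012.

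[Lie84] E. H. Lieb. Bound on the maximum negative ionization of atoms and molecules. *Phys. Rev. A* 29:3018–3028, 1984.

[Men23] L. Meng. On the mixed regularity of $N$-body Coulombic wavefunctions. *ESAIM Math. Model. Numer. Anal.* 57, 2023.

[MM17] S. Morozov and D. Müller. Lower bounds on the moduli of three-dimensional Coulomb–Dirac operators via fractional Laplacians with applications. *J. Math. Phys.* 58:072302, 2017. arXiv:1612.06591.

[MS10] O. Matte and E. Stockmeyer. Spectral theory of no-pair Hamiltonians. *Rev. Math. Phys.* 22:1–53, 2010. arXiv:0803.1652.

[MY26] P. Ming and H. Yu. Sharp mixed spectral Barron regularity of Coulombic many-electron wave functions. arXiv:2609.00872, 2026.

[Nen77] G. Nenciu. Distinguished self-adjoint extension for Dirac operator with potential dominated by multicenter Coulomb potentials. *Helv. Phys. Acta* 50:1–3, 1977.

[Oka82] N. Okazawa. On the perturbation of linear operators in Banach and Hilbert spaces. *J. Math. Soc. Japan* 34:677–701, 1982.

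[RS] M. Reed and B. Simon. *Methods of Modern Mathematical Physics*, Volumes I and II. Academic Press, 1972 and 1975.

[Suc80] J. Sucher. Foundations of the relativistic theory of many-electron atoms. *Phys. Rev. A* 22:348–362, 1980.

[Tha92] B. Thaller. *The Dirac Equation*. Springer, 1992.

[Yse04] H. Yserentant. On the regularity of the electronic Schrödinger equation in Hilbert spaces of mixed derivatives. *Numer. Math.* 98:731–759, 2004.

[Yse10] H. Yserentant. *Regularity and Approximability of Electronic Wave Functions*. Lecture Notes in Mathematics 2000, Springer, 2010.
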